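# High-fidelity teleportation via non-Markovian open quantum systems: general noise and entangled environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise on one half of an entangled pair can sometimes be cancelled at the other half, if the two local environments are initially correlated. This has been demonstrated for qubit teleportation under dephasing, where classical correlations suffice. We determine, in every dimension $d$, exactly which noise can be removed from a maximally entangled pair in this way. It is the closure of the channels generated by a maximally mixed environment, which for qubits means all unital noise. The converse is quantitative and covers all local protocols and infinite-dimensional environments. We then show that entangled environments outperform all classically correlated ones. For thermal damping with strength $\gamma$ and equilibrium polarization $z$, they lower the entanglement infidelity from at least $\gamma z/2$ to at most $\gamma z^2/2$. For suitable qudit dephasing they give perfect teleportation, while the best entanglement fidelity with classical correlations is $2/\sqrt d$.

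## I. Introduction

Every quantum protocol runs on open systems, and the resulting decoherence usually limits its performance [1]. Non-Markovian dynamics offers a way around this, because information lost to the environment can return [2]. For a bipartite system there is a further possibility. If the two local environments are initially correlated, an interaction on one side can revive coherence that was destroyed on the other. This is known as a nonlocal memory effect [3].

Laine, Breuer and Piilo proposed using this effect in teleportation [4,5], and Liu *et al.* realized the scheme with frequency-anticorrelated photons [6]. A later experiment replaced the frequency correlations by initial system-environment correlations tailored to a known amount of noise, and left other sources of noise open [7]. A recent proposal instead discards two of the four Bell-measurement outcomes [8]. All of these schemes treat qubit dephasing. Cancellation is also known for polarization mode dispersion [9] and for correlated twirling [10], both of which are mixtures of unitaries. Moreover, the memory effect of Refs. [5,6] needs only classical correlations between the environments [11].

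Two questions follow. Which noise can correlated environments remove from teleportation? Does entanglement between the environments ever help? We obtain three results, none of which uses initial system-environment correlations.

1. Noise on a maximally entangled pair is removable if and only if it lies in the closure of the channels generated by a maximally mixed environment. With separable environments, only mixtures of unitaries are removable.
2. Under energy-conserving thermal noise, entangled environments keep the fidelity at a constant value, which is the best possible guarantee. For thermal damping of a qubit, they beat every scheme with separable environments at every damping strength and every finite nonzero temperature.
3. For qudit dephasing the advantage is unbounded. Each ebit shared by the environments can double the entanglement fidelity.

Several earlier works are close to this one. Gregoratti and Werner showed that mixtures of unitaries are the channels that can be corrected by measuring the environment *after* the interaction [12]. Here, nobody has access to that environment. Karumanchi *et al.* studied capacities when a helper sets the initial environment and may share entanglement with the receiver [13]. The channels in our first result belong to the factorizable maps [14], which also appear in work on bath resources [15,16]. In particular, Lie *et al.* showed that a finite-dimensional dilation which exactly preserves infinite-temperature equilibrium yields such a channel [15]. To our knowledge, the characterization by teleportation, its error bound and the separations in results 2 and 3 are new. The work is theoretical.

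## II. Theoretical description

Alice and Bob hold $d$-level systems $a$ and $b$, with environments $E_a$ and $E_b$ of finite or countably infinite dimension. The initial state is $\psi_{ab}\otimes\Omega$, where the joint environment state $\Omega$ has marginal $\sigma$ on $E_a$. A unitary $U$ couples $a$ to $E_a$ and produces the noise

$$\Lambda(\rho)=\operatorname{tr}_{E_a}\!\left[U(\rho\otimes\sigma)U^\dagger\right].\tag{1}$$

As in Ref. [6], Alice does not act on $E_a$, while Bob may act on $b$ and $E_b$. He can therefore invert any known coupling on his own side, and we omit such a coupling. We write $|\Phi\rangle=\sum_i|ii\rangle/\sqrt d$ and $J_\Lambda=(\Lambda\otimes\mathrm{id})(|\Phi\rangle\langle\Phi|)$. The trace, Hilbert-Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$.

After the noise, the parties run any deterministic protocol of local operations and classical communication (LOCC) to teleport a $d$-level state. Its entanglement fidelity $f$ determines the average fidelity $F=(df+1)/(d+1)$ [17]. For a fixed protocol, $f$ is a positive linear function of the state $\varrho$ of $a\,bE_b$. It satisfies [18]

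$$f\le \|\varrho^{T_a}\|_1/d,\tag{2}$$

where $T_a$ is the partial transpose. In particular, $f\le1/d$ for separable $\varrho$. Giving Bob a purification of $\varrho$ can only help him, so Eq. (2) and the Fuchs-van de Graaf inequality [19] also give

$$f\le\frac{(\operatorname{tr}\sqrt{\varrho_a})^2}{d}\le1-\frac14\|\varrho_a-I/d\|_1^2 .\tag{3}$$

We first describe the protocol. Write $|M\rangle\rangle=\sum_{ij}M_{ij}|i\rangle|j\rangle$, so that $(X\otimes Y)|M\rangle\rangle=|XMY^T\rangle\rangle$. The source prepares

$$|\sqrt\rho\rangle\rangle_{ab}\otimes|\sqrt\sigma\rangle\rangle_{E_aE_b}.\tag{4}$$

Suppose that, for some state $\sigma'$,

$$U(\rho\otimes\sigma)U^\dagger=\rho\otimes\sigma'.\tag{5}$$

Bob applies the complex conjugate coupling $\bar U$ to $bE_b$. The total state becomes

$$|U(\sqrt\rho\otimes\sqrt\sigma)U^\dagger\rangle\rangle=|\sqrt\rho\rangle\rangle\otimes|\sqrt{\sigma'}\rangle\rangle,\tag{6}$$

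and the pair is restored. This is the symmetry of entangled states that Zurek calls envariance [20]. Bob's coupling commutes with Alice's Bell measurement, so he may postpone it until just before his Pauli correction. For $\rho=I/d$ the teleportation is perfect.

The scheme of Ref. [6] is a special case. With frequencies treated as discrete bins, a quartz plate multiplies $|\lambda\rangle|\omega\rangle$ by $e^{in_\lambda\omega t}$. This commutes with $I\otimes\sigma$ when $\sigma$ is diagonal in frequency. Since Bob's frequency is $\omega_0-\omega$, his coupling $\bar U$ is the same plate followed by a fixed phase shift.

If $\rho=I/d$ and $\sigma=I/n$, Eq. (5) holds for *every* $U$, and the source needs no knowledge of the noise. Let $\mathcal N$ be the closure of the set of channels (1) with $\sigma=I/n$ and $n$ finite. This set is convex, since direct sums of environments produce all rational mixtures. We define

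$$D(\Lambda)=\min_{\Lambda'\in\mathcal N}\|J_\Lambda-J_{\Lambda'}\|_1 .$$

For comparison we consider separable environments, $\Omega=\int dp(k)\,\sigma_k\otimes\tilde\sigma_k$. Then

$$\Lambda=\int dp(k)\,\Lambda_k,\qquad f=\int dp(k)\,f_k,\tag{7}$$

where $\Lambda_k$ is the channel generated by $\sigma_k$. Bob could have prepared $\tilde\sigma_k$ himself, so $f_k$ is attainable by LOCC from $(\Lambda_k\otimes\mathrm{id})(\psi)$ alone. Conversely, every finite convex decomposition of $\Lambda$ can be realized with a copy of $k$ in each environment. Our bounds for separable environments use only Eq. (7). They therefore hold for every microscopic realization of the given noise.

## III. Proposed optical set-up

The following arrangement would test the advantage of entangled environments under dissipative noise. It uses a photon pair entangled in two degrees of freedom [21]. The polarization of each photon is the qubit, with $H=0$ and $V=1$, and two spatial modes form its environment. The spatial state is $|\sqrt\sigma\rangle\rangle$, with

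$$\sigma=\operatorname{diag}(g_0,g_1),\qquad g_{0,1}=(1\pm z)/2,\qquad 0<z<1 .$$

The coupling $R(\theta)$ leaves the polarization-mode states $|0,0\rangle$ and $|1,1\rangle$ unchanged and acts on the others as

$$\begin{aligned}|0,1\rangle&\mapsto\cos\theta\,|0,1\rangle+\sin\theta\,|1,0\rangle,\\ |1,0\rangle&\mapsto\cos\theta\,|1,0\rangle-\sin\theta\,|0,1\rangle .\end{aligned}\tag{8}$$

Polarizing beam splitters merge these two components into one beam, wave plates rotate it, and further splitters route the components back. Similar interferometers have been used to simulate damping [22].

On Alice's side, $R(\theta)$ generates generalized amplitude damping of strength $\gamma=\sin^2\theta$, where $0<\theta\le\pi/2$. The transitions $1\to0$ and $0\to1$ have probabilities $\gamma g_0$ and $\gamma g_1$, and coherences shrink by $\sqrt{1-\gamma}$. This is the thermal relaxation of a qubit with gap $\Delta$ at temperature $T$, with $z=\tanh(\Delta/2k_BT)$.

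The polarization state and Bob's coupling $R(\chi)$ are chosen as

$$|\psi\rangle=\frac{|00\rangle+w|11\rangle}{\sqrt{1+w^2}},\qquad\cos\chi=\frac{\cos\theta}{w},\qquad\sin\chi=\frac{\sqrt{1-z^2}\,\sin\theta}{w},\tag{9}$$

where $w=\sqrt{1-\gamma z^2}$. Alice encodes her input in a further path qubit, as in Ref. [6]. Her Bell analyser acts identically on the two environment modes, and their counts are summed. Bob applies $R(\chi)$ and the usual Pauli correction, and then discards his spatial mode.

## IV. Results

The results come in three sets. The first identifies the removable noise, and the other two compare entangled with separable environments.

### A. Which noise can be removed

Let $\psi=|\Phi\rangle\langle\Phi|$. We call $\Lambda$ *removable* if there is a sequence of couplings, environment states and protocols whose noise tends to $\Lambda$ and whose fidelity tends to one. By Eq. (6), every channel in $\mathcal N$ is removable.

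For the converse, take any $U$, any $\Omega$ and any protocol with $f=1-\varepsilon$. Define

$$\zeta=U(I/d\otimes\sigma)U^\dagger,\qquad\sigma'=\operatorname{tr}_a\zeta,\qquad\tau=I/d\otimes\sigma' .$$

*Step 1: Alice's system is nearly decoupled from her environment.* This is an LOCC version of a principle from approximate error correction [23].

Let $h=\sum_kh_k\Pi_k$ be an observable of $E_a$ with finite spectrum. Measuring it after the noise gives outcome $k$ with probability $p_k$ and leaves $a$ in a state $\rho_k$. This measurement commutes with the protocol. Applying Eq. (3) to each outcome gives

$$\sum_kp_k\|\rho_k-I/d\|_1^2\le4\varepsilon .$$

For Hermitian $G$ with $\operatorname{tr}G^2=1$, the Cauchy-Schwarz inequality then yields

$$\big|\operatorname{tr}[(\zeta-\tau)(G\otimes h)]\big|=\Big|\sum_kp_kh_k\operatorname{tr}[G(\rho_k-I/d)]\Big|\le2\sqrt{\varepsilon\operatorname{tr}\sigma'h^2}.$$

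By norm approximation this holds for every bounded Hermitian $h$.

Any bounded Hermitian $L$ on $aE_a$ can be written as $\sum_{j=1}^{d^2}G_j\otimes h_j$, with orthonormal Hermitian $G_j$. Then $\operatorname{tr}\tau L^2=d^{-1}\sum_j\operatorname{tr}\sigma'h_j^2$. A second use of Cauchy-Schwarz gives

$$\big|\operatorname{tr}[(\zeta-\tau)L]\big|\le\kappa\sqrt{\operatorname{tr}\tau L^2},\qquad\kappa^2=4d^3\varepsilon.\tag{10}$$

Let $q=\|\sqrt\zeta\sqrt\tau\|_1$. Alberti's theorem [24] gives $2q=\inf_M(\operatorname{tr}\zeta M+\operatorname{tr}\tau M^{-1})$, where $M$ ranges over positive bounded operators with bounded inverse. For such an $M$, put $L=2(M-I)(M+I)^{-1}$. Then

$$M-I\ge L,\qquad L+M^{-1}-I=\frac{(M-I)^2}{M(M+I)}\ge\frac{L^2}{4}.$$

Together with Eq. (10), these inequalities give

$$\operatorname{tr}\zeta M+\operatorname{tr}\tau M^{-1}-2\ge\operatorname{tr}[(\zeta-\tau)L]+\tfrac14\operatorname{tr}\tau L^2\ge-\kappa^2 .$$

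Hence $2(1-q)\le\kappa^2$. Hölder's inequality gives $q^2\le\|\zeta^{1/4}\tau^{1/4}\|_2^2=\operatorname{tr}\sqrt\zeta\sqrt\tau$, and so

$$\|\sqrt\zeta-\sqrt\tau\|_2^2\le2(1-q^2)\le4(1-q)\le8d^3\varepsilon.\tag{11}$$

Setting $\varepsilon=0$ shows that, for given $U$ and $\sigma$, condition (5) with $\rho=I/d$ is necessary as well as sufficient for perfect teleportation.

*Step 2: the environment is split into maximally mixed pieces.* We use an argument of Connes [25], which Vidick applied to nonlocal games [26].

For $s>0$, let $P_s$ and $Q_s$ be the spectral projectors of $I\otimes\sigma$ and $I\otimes\sigma'$ onto eigenvalues larger than $s$. Their ranks $dn_s$ and $dm_s$ are finite, and

$$\int_0^\infty P_s\,ds=I\otimes\sigma,\qquad\int_0^\infty n_s\,ds=1 .$$

Put $e_s=\|UP_sU^\dagger-Q_s\|_2^2$. Let $A=\sqrt{d\zeta}$ and $B=\sqrt{d\tau}$ have complete eigenbases $|\alpha_i\rangle$ and $|\beta_j\rangle$, with eigenvalues $\alpha_i$ and $\beta_j$. Cauchy-Schwarz and Eq. (11) give

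$$\begin{aligned}\int_0^\infty e_s\,ds&=\sum_{ij}|\langle\alpha_i|\beta_j\rangle|^2\,|\alpha_i^2-\beta_j^2|\\&\le\|A-B\|_2\,\|A+B\|_2\le2d\sqrt{8d^3\varepsilon}.\end{aligned}\tag{12}$$

*Step 3: each piece is rounded to a channel in $\mathcal N$.* For a system-environment operator $X$, let $X_{ij}=\langle i|X|j\rangle$ denote its blocks, which act on the environment. Define the $d^2\times d^2$ matrices

$$J(X,Y)_{ij,kl}=\operatorname{tr}(X_{ij}Y_{kl}^\dagger)/d,\qquad J(X)=J(X,X).$$

In this notation $J_\Lambda=\int_0^\infty J(UP_s)\,ds$. We need the bound

$$\|J(X,Y)\|_1\le\|X\|_1\|Y\|.\tag{13}$$

By the singular value decomposition, it suffices to prove it for $X=|u\rangle\langle v|$ with unit vectors $u$ and $v$. Let $\Pi$ project onto the environment support of $v$, which has dimension at most $d$. Then $J(X,Y)=J(X,Y')$, where $Y'=Y(I\otimes\Pi)$ satisfies $\|Y'\|_2\le d\|Y\|$. The matrix $J(X,Y')$ is a partial trace of $|X\rangle\rangle\langle\langle Y'|/d$, whose trace norm is $\|Y'\|_2/d$. This proves Eq. (13).

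Now fix $s$ with $n_s\ge1$, drop the index, and put $N=\max(n,m)$. Identify the environment parts of the ranges of $P$ and $Q$ with subspaces of $\mathbb C^N$. Then $S=QUP$ becomes a contraction on $\mathbb C^d\otimes\mathbb C^N$, and $J(S)$ is unchanged. Since $e=dn+dm-2\|S\|_2^2$ and $\|S\|_2^2\le d\min(n,m)$, we have

$$dN-\|S\|_2^2\le e .$$

Write $S=\tilde U|S|$ with $\tilde U$ unitary on $\mathbb C^d\otimes\mathbb C^N$. Then

$$\|\tilde U-S\|_1=\operatorname{tr}(I-|S|)\le\operatorname{tr}(I-|S|^2)\le e .$$

The matrix $J_s=J(\tilde U)/N$ represents the channel with coupling $\tilde U$ and environment $I/N$, which lies in $\mathcal N$. Because $Q$ acts only on the environment,

$$J(UP)-nJ_s=J\big((I-Q)UP\big)+(N-n)J_s+\big[J(S)-J(\tilde U)\big].$$

The first two terms are positive and have total trace $(dN-\|S\|_2^2)/d\le e/d$. The bracket equals $J(S-\tilde U,S)+J(S-\tilde U,\tilde U)^\dagger$, so Eq. (13) bounds its trace norm by $2e$. For $d\ge2$ this gives

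$$\|J(UP_s)-n_sJ_s\|_1\le\tfrac52\,e_s.\tag{14}$$

The mixture $\int n_sJ_s\,ds$ represents a channel in $\mathcal N$. Integrating Eq. (14) and using Eq. (12), we obtain

$$1-f\ \ge\ \frac{D(\Lambda)^2}{200\,d^5}.\tag{15}$$

This bound does not depend on the size of the environments. Since $D$ is continuous, every removable channel lies in $\mathcal N$.

For separable environments, Eq. (2) gives $f_k\le\|J_{\Lambda_k}^{T_a}\|_1/d\le\|J_{\Lambda_k}\|_2$. The last quantity is continuous and at most one, with equality only for unitary channels. Suppose that $f\to1$ along a sequence. The distributions of $\Lambda_k$ in Eq. (7) live on the compact set of channels, so they have a weak limit point. This limit is supported on unitary channels, and the limiting noise is therefore a mixture of unitaries. Conversely, Bob can undo any such mixture if his environment records which unitary occurred.

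**Result 1.** *A channel is removable if and only if it lies in $\mathcal N$, and every scheme based on $|\Phi\rangle$ obeys Eq. (15). A channel is removable with separable environments if and only if it is a mixture of unitaries.*

All channels in $\mathcal N$ are unital, and every unital qubit channel is a mixture of unitaries [27]. Qubit noise is thus removable exactly when it is unital. For $d\ge3$ there are unital channels that are not factorizable [14], and no correlated environment removes them.

### B. Thermal noise

Let $\rho_T$ and $\sigma$ be Gibbs states of $a$ and $E_a$ at a common temperature. Let $U$ be any unitary that conserves the sum of their energies. Then Eq. (5) holds with $\rho=\rho_T$ and $\sigma'=\sigma$, and the state (4) is a thermofield double [28]. By Eq. (6), standard teleportation achieves

$$f=\frac{(\operatorname{tr}\sqrt{\rho_T})^2}{d}\tag{16}$$

for every such coupling and every interaction time. For a qubit this equals $(1+\sqrt{1-z^2})/2$. No higher value can be guaranteed. If the noise thermalizes $a$ completely, Eq. (3) gives the same expression as an upper bound for all initial states, environments and protocols.

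Next we bound what separable environments achieve for a qubit. Let $\mathbf t$ be the Bloch vector of $\Lambda(I/2)$, and let $\lambda$ be the largest eigenvalue of $J_\Lambda$. Pal, Bandyopadhyay and Ghosh treated the case without environment correlations [29]. They proved that the maximum of $f$ over initial states and LOCC is $\lambda$, unless the channel is entanglement breaking. In that case Eq. (2) gives $f\le1/2$.

Write $J_\Lambda=\lambda|\xi\rangle\langle\xi|+(1-\lambda)\varrho$. The two marginals of $|\xi\rangle$ have Bloch vectors of a common length $\ell$. Since Bob's marginal of $J_\Lambda$ is $I/2$, we have $\lambda\ell\le1-\lambda$. Alice's marginal then gives

$$|\mathbf t|\le\lambda\ell+1-\lambda\le2(1-\lambda).$$

Thus $\max(\lambda,1/2)\le1-|\mathbf t|/2$. We apply this to each $\Lambda_k$ in Eq. (7) and use $|\mathbf t|\le\int dp(k)\,|\mathbf t_k|$. The outcome is

$$1-f\ge|\mathbf t|/2\qquad\text{for all separable environments.}\tag{17}$$

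For the damping channel of Sec. III, $|\mathbf t|=\gamma z$.

We now evaluate the set-up of Sec. III for a polarization state $u_0|00\rangle+u_1|11\rangle$ with $u_0,u_1\ge0$. Put $\mu=\cos\theta\cos\chi$ and $\nu=\sin\theta\sin\chi$. For standard teleportation, $f$ is the weight of $|\Phi\rangle$ in the pair after both couplings. Hence $\sqrt f$ is at least the overlap of the total state with $|\Phi\rangle|\sqrt\sigma\rangle\rangle$, which gives

$$\sqrt{2f}\ge u_0g_0+u_1g_1+\mu(u_0g_1+u_1g_0)+\nu\sqrt{g_0g_1}\,(u_0+u_1).\tag{18}$$

The settings (9) give $\mu=(1-\gamma)/w$ and $\mu+\nu\sqrt{1-z^2}=w$. Equation (18) becomes

$$\sqrt{2f}\ge\frac{(1+w)^2+z(1-\mu)(1-w)}{2\sqrt{1+w^2}}.$$

Using $\gamma=(1-w^2)/z^2$ and $z<1$, we find

$$z(1-\mu)=\frac{1-w}{w}\Big(\frac{1+w}{z}-z\Big)\ge1-w .$$

It follows that $2f\ge1+w^2=2-\gamma z^2$.

**Result 2.** *Entangled environments guarantee the fidelity (16) under all energy-conserving thermal noise, and this guarantee is optimal. For generalized amplitude damping with $0<\gamma\le1$ and $0<z<1$,*

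$$1-f_{\rm ent}\le\frac{\gamma z^2}{2}<\frac{\gamma z}{2}\le1-f_{\rm sep}.\tag{19}$$

*Here $f_{\rm ent}$ refers to the set-up of Sec. III, and $f_{\rm sep}$ to any initial pair state and protocol with separable environments.*

For example, at $\gamma=z=1/2$ the set-up gives $F\ge23/24\approx0.958$, while separable environments give $F\le11/12\approx0.917$. The ratio of the two errors diverges at high temperature.

With a Bell pair in the same set-up, Eq. (18) gives $\sqrt f\ge(1+w)/2\ge w$, so $1-f\le\gamma z^2$. Since $D(\Lambda)\ge|\mathbf t|$, the case $\gamma=1$, $z\to0$ shows that the exponent 2 in Eq. (15) cannot be lowered.

For a Bell pair, the order $\gamma z^2$ is also optimal. To see this, take any realization $(U,\sigma)$ of the channel and define

$$x_{ij}=U_{ij}\sqrt\sigma,\qquad y_{ij}=\sqrt{\sigma'}\,U_{ij}-x_{ij},\qquad\delta^2=\sum_{ij}\|y_{ij}\|_2^2 .$$

Equation (11) gives $\delta^2=2\|\sqrt\zeta-\sqrt\tau\|_2^2\le128\varepsilon$. Unitarity gives $\sum_j\|x_{ij}+y_{ij}\|_2^2=1$, while the channel fixes $\sum_j\|x_{ij}\|_2^2=1+(-1)^i\gamma z$. In terms of the Hilbert-Schmidt inner product,

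$$-2\gamma z=\sum_{ij}(-1)^i\big(2\operatorname{Re}\langle x_{ij},y_{ij}\rangle+\|y_{ij}\|_2^2\big).$$

Cyclicity of the trace gives $\langle x_{00},y_{11}\rangle=\langle y_{00},x_{11}\rangle$. The two inner products with $i=j$ therefore combine into $\operatorname{Re}\langle x_{00}-x_{11},y_{00}+y_{11}\rangle$. The channel also fixes

$$\|x_{01}\|_2^2+\|x_{10}\|_2^2=\gamma,\qquad\|x_{00}-x_{11}\|_2^2=(1-\sqrt{1-\gamma})^2\le\gamma .$$

Cauchy-Schwarz now yields $2\gamma z\le2\sqrt{3\gamma}\,\delta+\delta^2$. This forces $\delta\ge z\sqrt\gamma/2$, and hence $1-f\ge\gamma z^2/512$.

### C. Dephasing of qudits

A dephasing channel acts as $|x\rangle\langle y|\mapsto C_{xy}|x\rangle\langle y|$, where $C_{xy}=\langle v_y|v_x\rangle$ for unit vectors $v_x$ spanning $\mathbb C^r$.

Without environment correlations, one can always reach $f\ge1/r$. Indeed, the noisy pair has the purification $d^{-1/2}\sum_x|xx\rangle|v_x\rangle$, and Bob can attach an ancilla by the map $|x\rangle\mapsto|x\rangle|\bar v_x\rangle$. The resulting state has overlap $1/\sqrt r$ with the product of $|\Phi\rangle$ and a maximally entangled state of $\mathbb C^r\otimes\mathbb C^r$.

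For an upper bound, suppose that $\sum_x|v_x\rangle\langle v_x|=(d/r)I$ and that the environments are separable. For almost every $k$ in Eq. (7), the support of $J_{\Lambda_k}$ lies in that of $J_\Lambda$. The Kraus operators of $\Lambda_k$ are then linear combinations of those of $\Lambda$. So $\Lambda_k$ is a dephasing channel with

$$C^{(k)}_{xy}=\langle v_y|M|v_x\rangle,\qquad M\ge0,\qquad\langle v_x|M|v_x\rangle=1\ \text{ for all }x .$$

Its matrix satisfies $C^{(k)}\le cI$ with $c=\|M\|d/r$. Entrywise multiplication by the positive matrix $cI-C^{(k)}$ is completely positive. Hence, for every $\psi$, the noisy pair state is at most $c$ times the completely dephased state, which is separable. Equation (2) gives

$$f_k\le c/d=\|M\|/r.\tag{20}$$

We apply this to $U=\sum_x|x\rangle\langle x|\otimes W_x$ and $\sigma=I/n$, where the $W_x$ are unitary. Here $v_x=|W_x\rangle\rangle/\sqrt n$. With maximally entangled environments, Eq. (6) gives $f=1$ for every choice of the $W_x$.

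*First family.* Let the $d$ unitaries $W_x$ form a unitary 2-design. This means that their average reproduces the Haar average of every polynomial of degree two in $W$ and two in $\bar W$. Examples are the Clifford group when $n$ is a power of two, and the twelve tetrahedral rotations when $n=2$ [30]. The design property gives $r=n^2$ and $\sum_x|v_x\rangle\langle v_x|=(d/r)I$.

The nonnegative polynomial $\langle\langle W|M-I|W\rangle\rangle^2$ vanishes on the design. Its Haar average is therefore zero, and $\langle\langle W|M|W\rangle\rangle=n$ for every unitary $W$. Every $X$ with $\|X\|_2=1$ is a contraction, and hence a convex combination of unitaries. Convexity gives $\langle\langle X|M|X\rangle\rangle\le n$, so $\|M\|\le n$. By Eq. (20), separable environments yield $f\le1/n$.

This value is attained by $\Omega=\sum_k|kk\rangle\langle kk|/n$, for which each $C^{(k)}$ has rank at most $n$. No larger gain is possible for any noise. A pure $\Omega$ of Schmidt rank $n$ satisfies $\Omega\le n\Omega'$, where $\Omega'$ is $\Omega$ dephased in its Schmidt basis. The state $\Omega'$ is separable and produces the same noise, and the same protocol achieves at least $f/n$ with it.

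*Second family.* Let $r$ be even, and let $\Gamma_1,\dots,\Gamma_r$ be anticommuting Hermitian unitaries. Label the $d=r^2$ levels by the real unit vectors $\mathbf e_i$ and $(\mathbf e_i\pm\mathbf e_j)/\sqrt2$ with $i<j$, and set $W_x=\sum_ix_i\Gamma_i$. Then $C_{xy}=x\cdot y$, so we may take $v_x=x$, and $\sum_xxx^T=rI=(d/r)I$. Real dephasing matrices are a known source of factorizable channels that are not mixtures of unitaries [14,15]. Here we compute the size of the gap.

The conditions $x^TMx=1$ force $M+\bar M=2I$. Since $\bar M\ge0$, we have $\|M\|\le2$, and Eq. (20) gives $f\le2/r$. To attain this value, mix the two channels $M=I\pm iO$ with equal weights, where $O$ is real, orthogonal and antisymmetric. Both matrices have rank $r/2$.

This dependence on $d$ is optimal within a factor of two. Every dephasing channel is a finite mixture of extreme channels with diagonal Kraus operators. By Choi's criterion [31], the products $K_i^\dagger K_j$ of minimal Kraus operators of an extreme channel are linearly independent. Each component therefore has rank at most $\sqrt d$, and classical correlations always give $f\ge1/\sqrt d$.

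**Result 3.** *For both families, entangled environments give $f=1$. The optimum over all realizations, initial pair states and protocols with separable environments is exactly $1/n$ for the first family and exactly $2/\sqrt d$ for the second. The gain $n$ is the largest possible for environments of Schmidt rank $n$. The gain $\sqrt d/2$ is within a factor of two of the largest possible for $d$-level dephasing.*

For example, with $d=12$ a single ebit between the environments raises the average fidelity from $7/13$ to $1$.

## V. Discussion and conclusions

We have determined which noise nonlocal memory effects can remove from teleportation with a maximally entangled pair. The qubit dephasing of Refs. [5,6] is one member of the class $\mathcal N$, and Eq. (15) shows that no environment or local protocol reaches beyond this class. The scheme of Ref. [7] falls outside the bound because its source correlates the system with its environment in advance, using knowledge of the noise. In the protocol of Eq. (6), only Bob needs to know the coupling, and he may learn it after Alice has measured.

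That classical correlations suffice [5,11] turns out to be a property of the noise studied so far. It fails for a thermally damped qubit, and it fails by an unbounded factor for dephased qudits. Within the model of Sec. II, a measured violation of Eq. (17) would certify entanglement between the environments without any measurement on Alice's environment.

There are limitations. Bob must control his environment coherently, and the source must prepare the joint environment state. Membership in $\mathcal N$ guarantees that suitable realizations of the noise exist, while for a prescribed coupling the criterion is Eq. (5). We have not optimized the constants in the converse bounds. The exact optimal fidelity for general non-removable noise, including partial thermal damping, remains open.
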